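\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\qm}{\widetilde{M}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\emph{Proof.} }
\newcommand{\CVD}{\hfill$\Box$\par\medskip}

\title{Hyperdifferential ideals and multiplicity estimates\\
for Drinfeld quasi-modular forms of arbitrary rank}
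\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} {\footnotesize Bosser and Pellarin proved, for $q\neq2,3$,
that the non-zero hyperdifferential prime ideals of the ring of
quasi-modular forms for $\GL_2(\FF_q[T])$ all contain the form $h$.
We first extend this theorem to every $q$ and every rank $r\ge2$, and make
it effective: for an ideal of degree $d$, it suffices to assume stability
under the hyperderivatives of order at most $cd$. This bound is optimal up
to the constant $c$. We then show that a polynomial of degree $N$ in the
basic quasi-modular forms of rank $r$ vanishes at a given point to order
$O(N^{r+1})$, which is also optimal. In rank two the method yields the
analogue of Nesterenko's multiplicity estimate.}

\section{Introduction}

In \cite{BP}, Bosser and Pellarin introduced Drinfeld quasi-modular forms
for $\GL_2(\FF_q[T])$ and, assuming $q\ge4$, found all the prime ideals of
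their ring which are stable under the hyperderivatives. Three questions
are left open by their work. Is the restriction on $q$ necessary? What
happens in higher rank? How many hyperderivatives are really needed? We
take up the three questions together.

\medskip

\noindent{\bf The classical case.} The ring $\CC[E_2,E_4,E_6]$ carries
Ramanujan's derivation, and the discriminant lies in each of its non-zero
differential prime ideals. From a property of this kind, Nesterenko
\cite{Nes} deduced that a non-zero polynomial of degree $\le L$ in
$e^{2\pi iz}$ and $\le N$ in $E_2,E_4,E_6$ vanishes at infinity to order
$O((L+1)N^3)$. In several variables, Fonseca \cite{Fo} proved that all the
leaves of the higher Ramanujan foliation are Zariski dense.

\medskip

\noindent{\bf The Drinfeldian case.} Let $q$ be a power of a prime $p$. We
write $A=\FF_q[T]$ and $K_\infty=\FF_q((1/T))$, with $|T|=q$. Let $C$ be
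the completed algebraic closure of $K_\infty$, and $\overline\pi$ a
fundamental period of the Carlitz module. For $r\ge2$, let $\Omega^r$ be
the set of $z\in C^{r-1}$ such that $z_1,\ldots,z_{r-1},1$ are linearly
independent over $K_\infty$. The lattice
$\overline\pi(Az_1+\cdots+Az_{r-1}+A)$ defines a Drinfeld module
\[\phi_T=T+g_1(z)\tau+\cdots+g_r(z)\tau^r.\]
Gekeler's form $h$, of weight $w=(q^r-1)/(q-1)$ and type $1$, satisfies
$h^{q-1}=(-1)^{r-1}g_r$ (see \cite{Ge1}). With
$\partial_j=\partial/\partial z_j$, we call \emph{basic functions} the
$r^2-1$ functions
\[g_i,\qquad x_{ij}=\partial_jg_i,\qquad x_{rj}=\partial_jh/h
\qquad(1\le i,j\le r-1),\]
and we denote by $S$ the $C$-algebra they generate. Such derivatives were
studied by Chen and Gezmi\c{s} \cite{CG,CG2}, who obtained from them a
finitely generated algebra stable under the $\partial_j$.

The hyperderivatives $\D_\mm f$, $\mm\in\NN^{r-1}$, are the coefficients
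of the expansion $f(z+\eps)=\sum_\mm(\D_\mm f)(z)\eps^\mm$. We define the
ring $\qm$ of \emph{quasi-modular forms of rank $r$} to be the algebra
generated by all the hyperderivatives of the elements of $S$. For $r=2$ we
have $\qm=S=C[E,g,h]$ by \cite[Theorem~2]{BP}, where $g=g_1$ and $E$ is
the false Eisenstein series. The following preparatory result is proved in
Section~\ref{s:structure}.

\begin{Theorem}\label{t:structure}
The basic functions are algebraically independent over $C$, and $h$ is an
irreducible element of $S$. The ring $R=S[1/h]$ is stable under all the
$\D_\mm$, so that $S\subset\qm\subset R$.
\end{Theorem}

An ideal $I$ will be called \emph{$n$-stable} if $\D_\mm I\subset I$
whenever $|\mm|=\sum m_j\le n$, and \emph{hyperdifferential} if it is
$n$-stable for all $n$. If $\cP$ is a prime ideal of $\qm$, we write
$\deg\cP$ for the degree of the subvariety of $C^{r^2-1}$ defined by
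$\cP\cap S$. Here is our main result.

\begin{Theorem}\label{t:main}
For every $q$ and every $r\ge2$ there is a constant $c=c(q,r)$ with the
following properties.
\begin{enumerate}
\item[\rm(i)] If a non-zero prime ideal $\cP$ of $\qm$ is $n$-stable for
some $n\ge c\deg\cP$, then $h\in\cP$.
\item[\rm(ii)] For every $n\ge1$ there is a non-zero $n$-stable prime
ideal $\cP$ of $\qm$ with $h\notin\cP$ and $\deg\cP\le cn$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{c:main}
Let $q$ and $r\ge2$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] Every non-zero hyperdifferential ideal of $\qm$ contains a
power of $h$.
\item[\rm(ii)] If $f\ne0$ lies in the fraction field of $\qm$ and
$(\D_\mm f)/f\in\qm$ for all $\mm$, then $f\in C^\times h^\ZZ$.
\item[\rm(iii)] For $r=2$, the non-zero hyperdifferential prime ideals are
$(h)$, $(E,h)$, $(g,h)$, the ideals $(h,E^{q-1}-dg)$ with $d\in C^\times$,
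and the ideals $(E,g-d,h)$ with $d\in C$.
\end{enumerate}
\end{Corollary}

For $r=2$ and $q\ge4$, the Corollary amounts to Theorem~3, Corollary~4 and
Theorem~6.1 of \cite{BP}. The proof given there needs the absence of
modular forms of weight $2$, which fails for $q=2,3$. For $r=2$ and $q$
odd, the closely related Zariski density of the Ramanujan leaves is a
special case of the Ax--Schanuel theorem of Binyamini, Novikov and
Saettone \cite{BNS}. Our proof, in Section~\ref{s:main}, uses no
expansions at infinity. It rests on a Schwarz lemma and on the hyperbolic
elements of $\SL_r(A)$.

\medskip

The study of stable ideals in \cite{BP} was meant as a step towards
multiplicity estimates. In Sections~\ref{s:growth} and~\ref{s:mult} we
obtain such estimates by pushing the analytic method further.

\begin{Theorem}\label{t:mult}
Let $z_0\in\Omega^r$. There is a constant $c=c(q,r,z_0)$ such that every
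non-zero polynomial $f$ of degree $\le N$ in the basic functions satisfies
\[\mathrm{ord}_{z_0}f\le c\,N^{r+1}.\]
\end{Theorem}

For $r=2$, let $t(z)=1/e_{\mathcal C}(\overline\pi z)$, where
$e_{\mathcal C}$ is the Carlitz exponential, and let $\nu_\infty$ denote
the order of a $t$-expansion. The next statement is the estimate proposed
at the end of the introduction of \cite{BP}.

\begin{Theorem}\label{t:nes}
There is a constant $c=c(q)$ such that, if $P\in C[X_0,X_1,X_2,X_3]$ is
non-zero, of degree $\le L$ in $X_0$ and of degree $\le N$ in
$X_1,X_2,X_3$, with $N\ge1$, then
\[\nu_\infty\bigl(P(t,E,g,h)\bigr)\le c\,(L+1)N^3.\]
The same bound holds for the order at $z_0\in\Omega^2$, with $c$ depending
also on $z_0$.
\end{Theorem}

Both bounds are optimal up to the constant, by linear algebra. In
Theorem~\ref{t:mult}, for instance, there are $\gg N^{r^2-1}$
coefficients, while vanishing to order $\nu$ imposes $O(\nu^{r-1})$
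conditions.

\medskip

\noindent\emph{Remarks about earlier estimates.} For a rank two form $f$
of weight $k$ and depth $l\ge1$, Pellarin \cite{Pe} proved
$\nu_\infty(f)\ll lk$ when $k\gg l^{5/2}$, and Bosser and Pellarin
\cite{BP3} proved $\nu_\infty(f)\ll l(k-l)\max\{1,\log_q(k-l)\}$ in
general. These bounds are stronger than Theorem~\ref{t:nes} for such
forms, but they allow neither the function $t$ nor sums of forms of
different weights. For $r\ge3$ we do not prove an analogue of
Theorem~\ref{t:nes}, nor do we classify the hyperdifferential ideals
containing $h$.

\section{Quasi-modular forms of arbitrary rank.}\label{s:structure}

We begin with some conventions. Logarithms are in base $q$. The valuation
rings of $C$ and $K_\infty$ are $O$ and $O_\infty$, and a bar denotes
reduction. We write $\|\cdot\|$ for the largest absolute value of the
entries of a matrix or of the coefficients of a polynomial. The letter $c$
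stands for constants $>1$, possibly different at each occurrence,
depending only on $q$ and $r$ (and on $z_0$ in Section~\ref{s:mult}).

We often use the following fact. If a fixed bounded set $V\subset C^l$
contains a ball, then for all polynomials $a$ of degree $\le d$,
\begin{equation}\label{e:norms}
c^{-d}\|a\|\le\sup_V|a|\le c^d\|a\|.
\end{equation}

Let $G=\SL_r$ and $\Gamma=\SL_r(A)$, which is Zariski dense in $G$. Let
$\Psi$ be the set of columns $\omega\in C^r$ whose entries are linearly
independent over $K_\infty$. It is the union of the affinoids
\[\Psi_m=\{\omega:\ \|\omega\|\le q^m,\ |a\omega|\ge q^{-m}\|a\|
\text{ for all rows }a\in K_\infty^r\}.\]
We identify $z\in\Omega^r$ with the column $(z,1)\in\Psi$.

The functions $g_i$ and $h$ extend to $\Gamma$-invariant holomorphic
functions on $\Psi$, homogeneous of degrees $1-q^i$ and $-w$. By
Drinfeld's uniformization (\cite{Dr}, see also \cite{Ge1}), the map
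$(g_1,\ldots,g_{r-1},h)$ is a local isomorphism, and it identifies the
analytic space $\Gamma\backslash\Psi$ with $C^{r-1}\times C^\times$.

On $\Psi$ we differentiate with respect to all $r$ variables. The formulas
$x_{ij}=\partial_jg_i$ ($i<r$) and $x_{rj}=\partial_jh/h$ then define an
$r\times r$ matrix $X(\omega)$. We put
\[\R=C[g_1,\ldots,g_{r-1},\ x_{ij}\ (1\le i,j\le r),\ 1/h].\]
The determinant formula in the next Lemma is a form of Legendre's
relation; compare \cite{CG}.

\begin{Lemma}\label{l:X}
We have $X(\gamma\omega)\gamma=X(\omega)$ for $\gamma\in\Gamma$, and
\[X\omega={}^t(g_1,\ldots,g_{r-1},-1),\qquad
\det X=c_0h\quad\text{with }c_0\in C^\times.\]
\end{Lemma}

\Proof The first two formulas are the chain rule and Euler's identity. The
function $\det X$ is $\Gamma$-invariant, and it has no zero because
$h\det X$ is the Jacobian of a local isomorphism. It is therefore an
invertible holomorphic function on $C^{r-1}\times C^\times$, that is, a
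constant times a power of $h$. As it is homogeneous of degree
$-(1+q+\cdots+q^{r-1})=-w$, the exponent is $1$.\CVD

Let $Y=C^{r-1}\times\GL_r(C)$, on which $G$ acts by right multiplication.
By Lemma~\ref{l:X}, the map
\[\Theta:G\times\Psi\to Y,\qquad
\Theta(\sigma,\omega)=\bigl(g_1(\omega),\ldots,g_{r-1}(\omega),
X(\omega)\sigma\bigr)\]
is a surjective local isomorphism, and
\begin{equation}\label{e:equiv}
\Theta(\gamma\sigma,\gamma\omega)=\Theta(\sigma,\omega)
\qquad(\gamma\in\Gamma).
\end{equation}
We now use a monodromy argument of the kind found in \cite{Fo}. A
polynomial which vanishes on $\Theta(\{1\}\times\Psi)$ vanishes on
$\Theta(\Gamma\times\Psi)$ by (\ref{e:equiv}), hence on
$\Theta(G\times\Psi)=Y$. Thus \emph{$\R$ is the ring of regular functions
on $Y$}. In particular it is factorial, with unit group $C^\times h^\ZZ$.

Write $\T f=\sum_\mm(\D_\mm f)\eps^\mm$; the map $\T$ is a ring
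homomorphism. A congruence ``mod $\eps^n$'' is one modulo the terms of
total degree $\ge n$.

\begin{Lemma}\label{l:stable}
The rings $\R$ and $R$ are stable under all hyperderivatives.
\end{Lemma}

\Proof Lemma~\ref{l:X} shows that $h\in S$ (see (\ref{e:h}) below). We
treat $\R$; for $R$, set $\omega_r=1$ and $\eps_r=0$. The logarithm
$\sum\beta_k\tau^k$ of $\phi$ satisfies, for $k\ge1$ (see \cite[\S2]{Ge}),
\begin{equation}\label{e:beta}
(T-T^{q^k})\beta_k=\sum_{i=1}^r\beta_{k-i}\,g_i^{q^{k-i}},\qquad
\beta_k=-\sum_{a\in A^r\setminus\{0\}}(\overline\pi a\omega)^{1-q^k},
\end{equation}
where $\beta_0=1$ and $\beta_k=0$ for $k<0$. The second formula gives
\begin{equation}\label{e:taylor}
\T\beta_k\equiv\beta_k+\sum_j(\partial_j\beta_k)\eps_j,\qquad
\T(\partial_j\beta_k)\equiv\partial_j\beta_k\pmod{\eps^{q^k}}.
\end{equation}
The first shows that $C[\beta_1,\ldots,\beta_r]=C[g_1,\ldots,g_r]$ and
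that all the $\beta_k$ and $\partial_j\beta_k$ lie in $\R$. Solving it
repeatedly for $\beta_{k-r}$, we see that for any $k\ge1$ the forms
$\beta_1,\ldots,\beta_r$ are linear combinations of
$\beta_k,\ldots,\beta_{k+r-1}$ with coefficients in
$C[g_1^q,\ldots,g_{r-1}^q,g_r^{\pm q}]$.

Suppose that the $\T g_i$ have coefficients in $\R$ mod $\eps^n$, as is
the case for $n=1$. Then the $\T(g_i^q)$ and $\T(g_r^{-q})$ have
coefficients in $\R$ mod $\eps^{qn}$. By (\ref{e:taylor}) with
$q^k\ge qn$, so do $\T\beta_1,\ldots,\T\beta_r$, and hence the $\T g_i$.
By induction, $\T g_i\in\R[[\eps]]$. Next, $\T h/h$ is the $(q-1)$-th root
of $\T g_r/g_r$ with constant term $1$, so it is a unit of $\R[[\eps]]$.
We conclude by $\T(\partial_jf)=\partial(\T f)/\partial\eps_j$.\CVD

\noindent\emph{Proof of Theorem~\ref{t:structure}.} On $\Omega^r$,
Lemma~\ref{l:X} gives
\begin{equation}\label{e:h}
c_0h=\det\bigl(X',\,{}^t(g_1,\ldots,g_{r-1},-1)\bigr),
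\end{equation}
where $X'$ consists of the first $r-1$ columns of $X$. Regard the
functions on $\Omega^r$ as functions of degree $0$ on $\Psi$, so that
$z_j=\omega_j/\omega_r$. Each basic function becomes the corresponding
element of $\R$ times a power of $\omega_r$. The formula for $X\omega$
shows that $\omega\in\R^r$, and it expresses the last column of $X$ in
terms of the others. Hence
\begin{equation}\label{e:rings}
R[z_1,\ldots,z_{r-1},\omega_r^{\pm1}]=\R[1/\omega_r].
\end{equation}
The right-hand side has transcendence degree $r^2+r-1$. So the basic
functions, the $z_j$ and $\omega_r$ are algebraically independent. By
(\ref{e:h}), $h$ is a dehomogenization of the generic determinant, hence
irreducible. The rest is Lemma~\ref{l:stable}.\CVD

For $a\in\R$ and $\sigma\in G$, let $a^\sigma=a(\Theta(\sigma,\cdot))$. We
record the identity
\begin{equation}\label{e:chain}
\T(a^\sigma)=\sum_\mm(\D_\mm a)^\sigma\,(\sigma^{-1}\eps)^\mm.
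\end{equation}
It holds for $\sigma\in\Gamma$, because then
$a^\sigma(\omega)=a(\sigma^{-1}\omega)$, and so for all $\sigma$ by
Zariski density.

\section{Proofs of Theorem~\ref{t:main} and
Corollary~\ref{c:main}.}\label{s:main}

\noindent\emph{Plan of Section~\ref{s:main}.} Suppose that $a\R$ is
$n$-stable. Then the function $\sigma\mapsto a^\sigma(\omega)$ is
independent of $\omega$ to order $n$, up to a scalar. By a Schwarz lemma
and (\ref{e:equiv}), it is exponentially close to being an eigenvector of
any given element of $\Gamma$. If $n$ is a large multiple of $\deg a$, its
reduction must then be an eigenvector of the whole of $G$, and this forces
$a$ to be a unit. Elimination reduces the general case to that of
principal ideals.

\subsection{A Schwarz lemma.}

The next Lemma holds, with the same proof, over any complete algebraically
closed extension of $C$.

\begin{Lemma}\label{l:schwarz}
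Let $\omega^0,\omega^1\in\Psi$. There exist balls $\B^0,\B^1\subset\Psi$
around these points, an integer $m$ and a real number $\theta<1$ with the
following property. If $f$ is holomorphic on $\Psi$ and vanishes to order
$\ge n$ at some point of $\B^0$, then
$\sup_{\B^1}|f|\le\theta^n\sup_{\Psi_m}|f|$.
\end{Lemma}

\Proof For $a\in K_\infty^r\setminus\{0\}$ put $s_a=a\omega^1/a\omega^0$.
The $s_a$, together with $1$, form a compact set $\mathcal L$ not
containing $0$. By Kaplansky's theorem \cite{Ka}, a continuous function on
a compact subset of $C$ is a uniform limit of polynomials. So there is a
polynomial $\Pi$ with $|\Pi|<1$ on $\mathcal L$ and $|\Pi(0)|>1$. The
affinoid $V=\{s\in\PP^1:|\Pi(s)|\ge1\}$ contains $0$ and $\infty$, and is
at positive distance from $\mathcal L$. Put
\[\omega(s)=\frac{\omega^1-s\omega^0}{1-s},\qquad\text{so that}\qquad
a\omega(s)=a\omega^0\,\frac{s_a-s}{1-s}.\]
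We see that $\omega(V)\subset\Psi_m$ for some $m$. Since $1/(1-s)$ and
$s/(1-s)$ are bounded on $V$, this inclusion persists, with the same $V$,
when $\omega^0$ and $\omega^1$ move in small balls $\B^0$ and $\B^1$.

If $f$ vanishes to order $\ge n$ at $\omega^0=\omega(\infty)$, then
$f(\omega(s))^{\deg\Pi}\,\Pi(s)^n$ is holomorphic on $V$. As $1/\Pi$ makes
$V$ a finite cover of the unit disc, the maximum of this function is
attained where $|\Pi|=1$. Evaluating at $s=0$ gives the result, with
$\theta=|\Pi(0)|^{-1/\deg\Pi}$.\CVD

\subsection{Principal ideals.}

\begin{Proposition}\label{p:principal}
Let $a$ be a non-zero polynomial of degree $\le d$ in the coordinates of
$Y$. If $a$ is not a unit of $\R$ and $a\R$ is $n$-stable, then $n\le cd$.
\end{Proposition}

\Proof Put $P(\sigma,\omega)=a(\Theta(\sigma,\omega))$, an element of
$\R\otimes C[G]$, and let the $\D_\mm$ act on $\omega$. By
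(\ref{e:chain}), for $|\mm|\le n$ we have $\D_\mm P=b_\mm P$ with
$b_\mm\in\R\otimes C[G]$. Filter $C[G]$ by the degree in the entries of
$\sigma$. The graded ring $C[\sigma_{ij}]/(\det)$ is a domain, so degrees
add. Since $\D_\mm$ does not raise the degree, $b_\mm\in\R$. This has two
consequences, for all $\sigma,\sigma'\in G$ and $\omega'\in\Psi$.
\begin{enumerate}
\item[(a)] If $P(\sigma,\omega')=0$, then $P(\sigma,\cdot)$ vanishes to
order $>n$ at $\omega'$.
\item[(b)] The function
$P(\sigma,\cdot)P(\sigma',\omega')-P(\sigma,\omega')P(\sigma',\cdot)$
vanishes to order $>n$ at $\omega'$.
\end{enumerate}

If $P$ does not depend on $\sigma$, then $a$ is a polynomial of degree
$\le d$ in the local coordinates $g_1,\ldots,g_{r-1},h$. It has a zero on
$\Psi$, of order $\le d$, and (a) gives $n<d$. From now on we assume that
$P$ depends on $\sigma$.

Let $\Sigma\subset\Gamma$ be the finite set of $G(\FF_q)$-conjugates of
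\[\gamma_0=\begin{pmatrix}T&-1\\1&0\end{pmatrix}\oplus I_{r-2}.\]
Independently of $a$, fix a ball $\B\subset\Psi$, an integer $m$ and
$\theta<1$ such that the conclusion of Lemma~\ref{l:schwarz} holds for all
the pairs $(\B,\gamma^{-1}\B)$, $\gamma\in\Sigma\cup\{1\}$.

Since $\Theta$ is open, $P(\cdot,\omega^*)$ is non-constant for some
$\omega^*\in\B$. The units of $C[G]$ are constant, because degrees add, so
$P(\cdot,\omega^*)$ has a zero $\sigma^*$. Replacing $a$ by $a^{\sigma^*}$
preserves the degree, (a) and (b). We may therefore assume that
$P(1,\omega^*)=0$, and then that $\|a\|=1$.

For $\varphi\in C[G]$ write $|\varphi|_G=\sup_{G(O)}|\varphi|$. By
(\ref{e:norms}), we have $|P|\le c^d$ on $G(O)\times\Psi_m$, and there is
$\omega'\in\B$ such that $\varphi=P(\cdot,\omega')$ satisfies
$|\varphi|_G\ge c^{-d}$. By (\ref{e:equiv}),
$P(\sigma,\gamma^{-1}\omega')=\varphi(\gamma\sigma)$. Hence (a), (b) and
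Lemma~\ref{l:schwarz} give
\begin{equation}\label{e:small}
|\varphi(1)|\le c^d\theta^n,\qquad
|\varphi(\gamma\sigma)\varphi(\sigma')-
\varphi(\sigma)\varphi(\gamma\sigma')|\le c^d\theta^n
\end{equation}
for $\gamma\in\Sigma$ and $\sigma,\sigma'\in G(O)$.

Let $\lambda+\lambda^{-1}=T$ with $|\lambda|=q$. The $2\times2$ block of
$\gamma_0$ has the eigenvectors $(1,\lambda^{-1})$ and $(\lambda^{-1},1)$,
with eigenvalues $\lambda$ and $\lambda^{-1}$. Thus each $\gamma\in\Sigma$
equals $\chi(\lambda)$ for a cocharacter $\chi$ of $G$ defined over $O$.
Its reduction $\bar\chi$ is the corresponding conjugate of
$x\mapsto\mathrm{diag}(x,x^{-1},1,\ldots,1)$. Write
\[\varphi(\chi(x)\sigma)=\sum_{|i|\le d}x^i\varphi_i(\sigma),\qquad
\text{so that}\quad|\varphi|_G=\max_i|\varphi_i|_G.\]
In (\ref{e:small}), replace $\sigma,\sigma'$ by
$\chi(x)\sigma,\chi(x')\sigma'$ with $|x|=|x'|=1$. The coefficient of
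$x^ix'^j$ is $(\lambda^i-\lambda^j)\varphi_i(\sigma)\varphi_j(\sigma')$.
Therefore
\[|\varphi_i|_G\,|\varphi_j|_G\le q^dc^d\theta^n\qquad(i\ne j).\]

Suppose that $n/d$ exceeds a sufficiently large constant. Then
$|\varphi(1)|<|\varphi|_G$, and for each $\chi$ only one $i$ satisfies
$|\varphi_i|_G=|\varphi|_G$. Scale $\varphi$ so that $|\varphi|_G=1$. Its
reduction $\bar\varphi$ is a non-zero function on $G(\overline\FF_q)$
which vanishes at $1$ and is an eigenvector for left translation by each
torus $\bar\chi$.

These tori generate $G(\overline\FF_q)$. Indeed, if $u(x)$ is the
elementary matrix with entry $x$ in position $(1,2)$, the commutator of
$\mathrm{diag}(x,x^{-1},1,\ldots,1)$ and $u(1)$ is $u(x^2-1)$; conjugation
by $G(\FF_q)$ then gives all the elementary matrices. So the zero set of
$\bar\varphi$ is non-empty and invariant under $G(\overline\FF_q)$, which
is a contradiction.\CVD

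\subsection{Proof of Theorem~\ref{t:main}.}

We use the following consequence of B\'ezout's inequality \cite{He}. Fix a
rational map between affine spaces. If it is defined at the generic point
of an irreducible variety $V$, then the closure of the image of $V$ has
degree $O(\deg V)$.

\medskip

\noindent\emph{Part (i).} Let $\cP\ne0$ be an $n$-stable prime ideal with
$n\ge1$ and $h\notin\cP$. We must show that $n\le c\deg\cP$. The extension
of $\cP$ to the ring (\ref{e:rings}) is prime, and it is $n$-stable by the
chain rule and Leibniz's rule. Its contraction $\cP'$ to $\R$ is a
non-zero $n$-stable prime ideal. It defines a variety $Z\subset Y$ of
degree $\le c\deg\cP$.

We first claim that $\cP'\cap C[g_1,\ldots,g_{r-1},h]=0$; the argument
extends that of \cite[Lemma~5.11]{BP}. If not, let $F$ be a non-zero
element of least degree. The $\partial_jF$ lie in $\cP'$, and the Jacobian
matrix of $(g_1,\ldots,g_{r-1},h)$ is invertible over $\R$. So the formal
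derivatives $\partial F/\partial g_i$ and $\partial F/\partial h$ lie in
$\cP'$. They vanish by minimality. Then $F$ is a $p$-th power, which
contradicts minimality.

Let $\cQ\subset\R\otimes C[G]$ be the ideal generated by the $a^\sigma$,
$a\in\cP'$, where $\sigma$ is the generic matrix of $G$. It is the image
of $\cP'\otimes C[G]$ under an automorphism, so it is the prime ideal of
\[Z'=\{(y,\sigma)\in Y\times G:\ y\sigma\in Z\}.\]
By (\ref{e:chain}) it is $n$-stable. The variety $Z'$ projects onto $G$.
It dominates $Y$ by the claim, because $G$ is transitive on the fibres of
$(g_1,\ldots,g_{r-1},h)$. Thus $\cQ\cap C[G]=0$ and $\cQ\cap\R=0$.

Any $r^2-1$ entries of $\sigma$ form a transcendence basis of $C[G]$.
Since $\cQ\ne0$, such a basis has a minimal subset
$\{\zeta_1,\ldots,\zeta_l\}$ with $\cQ\cap\R[\zeta_1,\ldots,\zeta_l]\ne0$,
and $l\ge1$. By minimality this prime ideal has height one. It is
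therefore generated by an irreducible polynomial $Q$ in the coordinates of
$Y$ and the $\zeta_i$. As $Q$ defines a projection of $Z'$, its degree $d$
is at most $c\deg\cP$.

For $|\mm|\le n$ we have $\D_\mm Q=b_\mm Q$, and comparing degrees in
$\zeta$ gives $b_\mm\in\R$. So each coefficient $a\in\R$ of $Q$ satisfies
$\D_\mm a=b_\mm a$. Suppose that $n>cd$, with $c$ as in
Proposition~\ref{p:principal}. Then each non-zero coefficient lies in
$C^\times h^e$ for some $e$ with $0\le e\le d$. For two such exponents
$e,e'$ we have
\[(\T h/h)^{e-e'}\equiv1\pmod{\eps^{n+1}}.\]
Now $\T h/h=1+\sum_jx_{rj}\eps_j+\cdots$. If $e\ne e'$ and $p^k$ exactly
divides $e-e'$, the left-hand side has a non-zero term of degree
$p^k\le d<n$. Hence all the exponents are equal, and $Q=h^eQ_0(\zeta)$.
But then $Q_0\in\cQ\cap C[G]=0$, a contradiction.

\medskip

\noindent\emph{Part (ii).} Choose $k$ with $n<q^k\le qn$, and put
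$x=\partial_1\beta_k\in S$. (For $r=2$ these are, up to scalars, the
extremal forms of depth one of \cite{BP2}.) By (\ref{e:beta}), $x$ has
degree $\le cq^k$ in the basic functions. Also $\beta_k\ne0$, as one sees
by putting $g_2=\cdots=g_r=0$ in the recursion. The derivation
\[\sum_{i<r}g_i\frac{\partial}{\partial x_{i1}}
-\frac{\partial}{\partial x_{r1}}\]
of $S$ kills $h$ by (\ref{e:h}), and sends $x$ to $\beta_k$ by Euler's
identity. So $x$ is not a power of $h$ times a $p$-th power. Hence
$x=f^ef'$ with $f$ irreducible, $f\nmid hf'$ and $p\nmid e$.

By (\ref{e:taylor}), $(\T f/f)^e\equiv f'/\T f'\pmod{\eps^{n+1}}$. The
right-hand side has constant term $1$ and coefficients in the local ring
$R_{(f)}$, and so does its $e$-th root. Therefore
$\D_\mm f\in fR_{(f)}\cap R=fR$ for $|\mm|\le n$. The ideal
$\cP=fR\cap\qm$ has the required properties.\CVD

\subsection{Proof of Corollary~\ref{c:main}.}

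Let $I\ne0$ be a hyperdifferential ideal of $R$, and suppose that it lies
in a maximal ideal $\mathfrak m$. The kernel of
$\T:R\to(R/\mathfrak m)[[\eps]]$ is a prime ideal containing $I$. It is
hyperdifferential, because $\D_\mm\D_{\mm'}$ is a multiple of
$\D_{\mm+\mm'}$. Its contraction to $\qm$ contradicts
Theorem~\ref{t:main}. So $I=R$, which proves (i).

In (ii), $\T f/f$ is a unit of $R[[\eps]]$. The two non-zero ideals
$\{a\in R:af^{\pm1}\in R\}$ are therefore hyperdifferential, hence equal
to $R$. Thus $f\in R^\times=C^\times h^\ZZ$.

Finally, \cite[Section~6]{BP} derives the list in (iii) from (i) and (ii),
and makes no other use of the hypothesis $q\ne2,3$.\CVD

\section{Growth of quasi-modular forms near the
boundary.}\label{s:growth}

A zero of order $\nu$ makes a function smaller by about $\nu q^{-k}$, on
the logarithmic scale, at distance $q^{-k}$ from $K_\infty^{r-1}$. We will
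show that modularity determines the size of a polynomial of degree $N$ at
that distance, up to $O(N)$, as soon as $q^k\gg N^r$. This Section
collects the tools.

\subsection{Subharmonic functions on a tree.}

Let $\U\subset\Omega^r$ be the affinoid of those $z\in O^{r-1}$ for which
$\bar z_1,\ldots,\bar z_{r-1},1$ are linearly independent over $\FF_q$.
Fix a complete algebraically closed field $C'\supset C$ and a point
$\xi\in\U(C')$ whose coordinates have algebraically independent reductions
over $\overline\FF_q$. If $F$ is holomorphic on $\U$ and defined over $C$,
then $|F(\xi)|$ is the supremum of $|F|$ on $\U(C)$, and also on $\U(C')$.

A \emph{vertex of level $k$} is a ball $y=x+T^{-k}O_\infty^{r-1}$ of
$K_\infty^{r-1}$. It has a parent $y^-$ of level $k-1$, and $q^{r-1}$
children of level $k+1$. The \emph{root} is $y_0=O_\infty^{r-1}$. We put
$\U_y=x+T^{-k}\U$. For $z\in\U_y$ and $a=(a',a_r)\in K_\infty^r$ we have
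\begin{equation}\label{e:vertex}
|a'z+a_r|=\max\{|a'x+a_r|,\ q^{-k}\|a'\|\}.
\end{equation}
A real function $u$ on the vertices is \emph{subharmonic} at $y$ if
\[(q+1)\,u(y)\le u(y^-)+q\cdot(\text{mean of $u$ over the children of $y$}),\]
and \emph{harmonic} at $y$ if equality holds.

\begin{Lemma}\label{l:sub}
If $F\ne0$ is holomorphic on $\Omega^r$, then
$u_F(y)=\log\sup_{\U_y}|F|$ is subharmonic at every vertex.
\end{Lemma}

\Proof By an affine change of variable we may take $y=y_0$. Put
$\lambda_j=\xi_j^q-\xi_j$, and consider the curve over $C'$ given by
\[z_j^q-z_j=\lambda_j\zeta\quad(1\le j<r),\qquad q^{-1}\le|\zeta|\le q^q.\]
It is an \'etale cover of an annulus, with group $\FF_q^{r-1}$ acting by
translations.

If $|\zeta|=1$, then $z\in\U$. If $|\zeta|<1$, then $z=x+\zeta\mu$ with
$x\in\FF_q^{r-1}$ and $\bar\mu_j=-\bar\lambda_j$. If $|\zeta|>1$, then
$z=\zeta^{1/q}\mu$ with $\bar\mu_j^q=\bar\lambda_j$. The $\bar\lambda_j$
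are linearly independent over $\FF_q$, so $z\in\Psi_1$ whenever
$q^{-1}<|\zeta|<q^q$. Remove finitely many residue discs from each of the
two boundary circles. Then the fibres over the outer circle lie in
$\U_{y^-}$, and each fibre over the inner circle has one point in
$\U_{y'}$ for each child $y'$.

The norm $\prod_{x\in\FF_q^{r-1}}F(z+x)$ is a holomorphic function of
$\zeta$ on the remaining affinoid. At $\zeta=1$ the logarithm of its
absolute value is $q^{r-1}u_F(y)$. The Lemma is now the three circles
inequality for the radii $q^{-1}$, $1$, $q^q$.\CVD

From now on, ``level $i$'' with $i\ge0$ refers to the vertices contained
in $y_0$. Suppose that $u$ is subharmonic on the levels $1,\ldots,k$, and
let $M_i$ be its maximum on level $i$. Then
$M_i-M_{i-1}\le q(M_{i+1}-M_i)$. Summing, we get
\begin{equation}\label{e:three}
M_k\le\kappa M_0+(1-\kappa)M_{k+1},\qquad\kappa=\frac{q-1}{q^{k+1}-1}.
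\end{equation}
If $u$ is harmonic, its means over the levels satisfy (\ref{e:three}) with
equality.

\subsection{Consequences of modularity.}

For an $r\times(r-1)$ matrix $v$ and $\omega\in\Psi$, put
$\delta=\det(v,\omega)$. Let $\Xi(v,\omega)\in C^{r^2-1}$ be the point
with coordinates
\[\delta^{q^i-1}g_i(\omega),\qquad\delta^{q^i}(X(\omega)v)_{ij},\qquad
\delta\,(X(\omega)v)_{rj}\qquad(1\le i,j<r).\]
We have $\Xi(\gamma v,\lambda\gamma\omega)=\Xi(v,\omega)$ for
$\gamma\in\Gamma$ and scalars $\lambda\ne0$. If $v_0$ consists of the
first $r-1$ columns of the identity matrix, the coordinates of
$\Xi(v_0,z)$ are the basic functions.

Each coordinate of $\Xi$ is a homogeneous polynomial in $v$. So for
$f\in S$ and $b\ge1$ we have $f(\Xi(T^bv,\omega))=f_b(\Xi(v,\omega))$,
where $f_b$ is obtained from $f$ by multiplying each variable by a
positive power of $T$. We put
\[\|f\|_b=\|f_b\|\ge\|f\|,\qquad h_b=T^{-b(r-1)w}h.\]

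The image of $\{\|v\|\le1\}\times\U$ under $\Xi$ contains a ball. Indeed,
let $z\in\U$ and let $(g,X')$ be close to $\Xi(v_0,z)$. Define a value of
$h$ by (\ref{e:h}), choose $\omega$ near $z$ with these values of $g$ and
$h$, and put $v=X(\omega)^{-1}X'$. Then $v$ is near $v_0$, and
Lemma~\ref{l:X} gives $\delta=1$, so $\Xi(v,\omega)=(g,X')$. Hence, by
(\ref{e:norms}), if $\deg f\le N$,
\begin{equation}\label{e:lower}
\sup_{\|v\|\le1}|f(\Xi(T^bv,\xi))|\ge c^{-N}\|f\|_b.
\end{equation}

\begin{Lemma}\label{l:upper}
If $f\in S$ has degree $\le N$ and $y$ has level $rb+1$, then
$|fh_b^N|\le c^N\|f\|_b$ on $\U_y$.
\end{Lemma}

\Proof Let $z\in\U_y$. Using a successive minimum basis (see
\cite[\S1]{Ge2}), write $\gamma\,{}^t(z,1)=\lambda\omega$, where
$\gamma\in\Gamma$, $\min_i|\omega_i|=1$ and
$|a\omega|=\max_i|a_i\omega_i|$ for all $a\in K_\infty^r$. Put
$\rho=\|\omega\|$ and $v=\gamma v_0$.

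By Dirichlet's principle there is a non-zero $a\in A^r$ with
$\|a'\|\le q^b$ and $|a'x+a_r|\le q^{-b(r-1)-1}$. By (\ref{e:vertex}),
this gives $|\lambda|\le q^{-b(r-1)-1}$. Applying (\ref{e:vertex}) to the
rows of $\gamma$, we get $\|v\|\le q^{rb+1}|\lambda|\rho\le q^b\rho$.

On the open polydisc of radius $1$ around $\omega$, every $|a\omega|$ is
constant. By (\ref{e:beta}), the $g_i$ are bounded there by $c$. Also
$|h|$ is constant there, since $h$ has no zero. Cauchy's inequalities give
$\|X(\omega)\|\le c$. Now $f(z)=f_b(\Xi(T^{-b}v,\omega))$,
$h(z)=\lambda^{-w}h(\omega)$ and $\lambda^{-1}=\det(v,\omega)$. Therefore
\[|f(z)|\le(c\rho^c)^N\|f\|_b,\qquad|h_b(z)|\le\rho^{rw}|h(\omega)|.\]

It remains to see that $|h(\omega)|\ll_j\rho^{-j}$ for every $j$. Let
$\Lambda$ be the lattice $\overline\pi\sum A\omega_i$, and $e_\Lambda$ its
exponential. We have $|h|^{q-1}=|g_r|=q\prod|e_\Lambda(\mu)|^{-1}$, where
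$\mu$ runs over the non-zero elements of
$\overline\pi T^{-1}\sum\FF_q\omega_i$. By the choice of $\omega$,
\[|e_\Lambda(\mu)|=|\mu|\prod_{\ell\in\Lambda\setminus\{0\}}
\max\{1,|\mu/\ell|\}.\]
This is always $\ge|\overline\pi|/q$. For one $\mu$ we have
$|\mu|=|\overline\pi|\rho/q$. Keeping the factors given by $j$ fixed
multiples of a shortest vector of $\Lambda$, we find
$|e_\Lambda(\mu)|\gg_j\rho^j$ for this $\mu$.\CVD

Let $v$ be an $r\times(r-1)$ matrix over $A$ with $\|v\|\le q^b$. We call
it \emph{$b$-primitive} if its maximal minors are coprime and one of them
has degree $b(r-1)$. Equivalently, viewed as a matrix of binary forms of
degree $b$, it has rank $r-1$ at every point of $\PP^1$. Such a matrix is
of the form $\gamma v_0$ with $\gamma\in\Gamma$.

\begin{Lemma}\label{l:points}
Let $v=\gamma v_0$ be $b$-primitive, and let $z=\gamma^{-1}(\xi)\in
\Omega^r(C')$. Then $z\in\U_y(C')$ for a ball $y$ of radius $q^{-rb}$, and
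\[\Xi(v_0,z)=\Xi(v,\xi),\qquad|h_b(z)|=|h(\xi)|.\]
\end{Lemma}

\Proof Write ${}^t(z,1)=\lambda\gamma^{-1}\,{}^t(\xi,1)$. Then
$|\lambda|^{-1}=|\det(v,\xi)|=q^{b(r-1)}$, and the two formulas follow.
For $a\in K_\infty^r$ we have $|a'z+a_r|=|\lambda|\,\|a\gamma^{-1}\|$. As
$a_r$ varies, $a\gamma^{-1}$ runs over the rows $e$ with $ev=a'$, and the
least norm of such a row is $q^{-b}\|a'\|$. So the distance from $a'z$ to
$K_\infty$ is $q^{-rb}\|a'\|$. If $x_j\in K_\infty$ is nearest to $z_j$,
this means that $T^{rb}(z-x)\in\U$.\CVD

\subsection{Values on small cells.}

The next Lemma is in the spirit of Oesterl\'e's count \cite{Oe} of the
residue classes met by an analytic set.

Let $\Pi\ne0$ be a power series over $C'$ in $\zeta_1,\ldots,\zeta_l$,
convergent on the closed unit polydisc. We assume the following: when all
the variables but $\zeta_j$ are given values in the unit disc of a
complete extension of $C'$, the resulting series is zero or has at most
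$d_j$ zeros in the unit disc, counted with multiplicity. Given integers
$k_j\ge0$, a \emph{cell} is a product of closed discs with centres in
$O_\infty$ and radii $q^{-k_j}$.

\begin{Lemma}\label{l:cells}
\begin{enumerate}
\item[\rm(i)] The proportion of cells on which $|\Pi|$ is not constant is
at most $\sum_jd_jq^{-k_j}$.
\item[\rm(ii)] Take a product of closed subdiscs of the unit disc, whose
$j$-th factor is the whole unit disc. Replace that factor by one of the
$q^{k_j}$ discs of radius $q^{-k_j}$ centred in $O_\infty$. Then
$\log\sup|\Pi|$ decreases by at most $d_j$ on average.
\end{enumerate}
\end{Lemma}

\Proof Give the variables other than $\zeta_j$ generic values in their
discs; this does not change the suprema. By Weierstrass preparation, $\Pi$
becomes a unit times a product of at most $d_j$ factors $\zeta_j-\alpha$.
For all but $d_j$ choices of the $j$-th disc, this disc contains no
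$\alpha$, and then the reduction of $\Pi$ on the cell does not involve
$\zeta_j$. If this happens for every $j$, then $|\Pi|$ is constant on the
cell. This proves (i). Part (ii) follows from
\[-\int_{O_\infty}\log|x-\alpha|\,dx\le\sum_{i\ge1}q^{-i}\le1,\]
where $dx$ is the Haar measure of mass one.\CVD

\section{Multiplicity estimates.}\label{s:mult}

\subsection{Proof of Theorem~\ref{t:mult}.}

\begin{Lemma}\label{l:count}
Let $b\ge1$. Among the $r\times(r-1)$ matrices over $A$ of norm $\le q^b$,
the proportion of $b$-primitive ones is at least $(3/8)^{r-1}$.
\end{Lemma}

\Proof Two random binary forms over $\FF_q$ of the same positive degree
have no common zero with probability $(1-q^{-1})(1-q^{-2})\ge3/8$. This is
the case $r=2$. For $r>2$, by induction, the first $r-2$ rows have full
rank everywhere on $\PP^1$ with probability $\ge(3/8)^{r-2}$. They then
give an exact sequence
\[0\to\mathcal O^{r-2}\to\mathcal O(b)^{r-1}\to\mathcal O((r-1)b)\to0,\]
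where the last map appends a row and takes the determinant. Since
$H^1(\PP^1,\mathcal O)=0$, this map is surjective on global sections. The
last two rows thus give two independent, uniformly distributed minors,
which have no common zero with probability $\ge3/8$.\CVD

Let $f\ne0$ have degree $\le N$, with $N\ge1$, and order $\nu$ at $z_0$.
Let $b$ be the least integer with $q^b\ge c_1N$, where $c_1$ is a large
constant. Normalize $f$ so that $\|f\|_b=1$, and put $k=rb$ and
$F=fh_b^N$. We estimate the three terms of (\ref{e:three}) for $u_F$.

The polynomial $\Pi(v)=f(\Xi(T^bv,\xi))$ has degree $\le cN$. Consider the
cells all of whose radii are $q^{-b-1}$. Each contains exactly one point
$T^{-b}v$ with $v$ over $A$. By Lemma~\ref{l:cells}, Markov's inequality
and (\ref{e:lower}), if $c_1$ is large enough then $|\Pi|$ is constant and
$\ge c^{-N}$ on all the cells except a proportion $<(3/8)^{r-1}$. By
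Lemma~\ref{l:count}, there is a $b$-primitive $v$ with
$|f(\Xi(v,\xi))|\ge c^{-N}$.

Apply Lemma~\ref{l:points} to $v$. Changing the last column of $\gamma$
translates $z$ by an arbitrary element of $A^{r-1}$, so we may assume
$y\subset y_0$. We obtain $M_k\ge-cN$.

Lemma~\ref{l:upper} gives $M_{k+1}\le cN$. Lemma~\ref{l:schwarz} over
$C'$, applied to the points $z_0$ and $\xi$, gives $M_0\le cN-\nu/c$. By
(\ref{e:three}) we have $\kappa\nu\le cN$, and so
$\nu\le cNq^{rb}\le cN^{r+1}$.\CVD

\subsection{Continued fractions.}

We now take $r=2$. Because of the function $t$, we must control the
position of $\gamma^{-1}(\xi)$ and the column $\gamma v_0$ simultaneously.

For $a\in A$ of positive degree, put
$J_a=\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$. Let
$W_k$ be the set of products $J_{a_1}\cdots J_{a_l}$ with
$\sum\deg a_i=k$; in particular $W_0=\{1\}$.

The matrix $J_a$ preserves the set of columns $e\in K_\infty^2$ with
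$|e_1|>|e_2|$ and multiplies their norms by $|a|$. It acts on the slope
$\eta=e_2/e_1$ by $\eta\mapsto1/(a-\eta)$. These maps are similitudes of
ratio $|a|^{-2}$ on $\{|\eta|<1\}$, with disjoint images. So the words of
degree $k$ send $\{|\eta|<1\}$ onto disjoint open balls of radius
$q^{-2k}$. In particular $\#W_k=(q-1)q^{2k-1}$ for $k\ge1$.

The same holds for rows, with $-e_2/e_1$ in place of the slope. Put
$x(\gamma)=-\gamma_{12}/\gamma_{11}$. Then for $\beta\ne\beta'$ in $W_k$
and any word $\sigma$,
\begin{equation}\label{e:cf}
|x(\beta)|<1,\qquad|x(\beta)-x(\beta')|\ge q^{-2k},\qquad
|x(\sigma\beta)-x(\beta)|<q^{-2k}.
\end{equation}

The proof of the next Lemma adapts the energy method for projections, due
to Marstrand and Kaufman (see \cite{Kau}).

\begin{Lemma}\label{l:spread}
Let $e\in K_\infty^2$ with $|e_1|=1>|e_2|$, and let $m\ge1$. The vectors
$\sigma\alpha e$, with $\sigma,\alpha\in W_m$, occupy at least $q^{4m}/c$
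classes modulo $T^{-1}O_\infty^2$.
\end{Lemma}

\Proof For $d\in K_\infty^2\setminus\{0\}$ and $\epsilon>0$ we claim that
\begin{equation}\label{e:contract}
\#\{\sigma\in W_k:\ \|\sigma d\|\le\epsilon q^k\|d\|\}
\le\epsilon q^{2k+1}.
\end{equation}
This is trivial if $\epsilon\ge1$. The set is empty if $\epsilon<q^{-2k}$,
because $\|\sigma^{-1}\|=q^k$. In the remaining case the condition gives
$|d_1-x(\sigma)d_2|\le\epsilon\|d\|$. This forces $|d_2|=\|d\|$ and
confines $x(\sigma)$ to a ball of radius $\epsilon$, so the claim follows
from (\ref{e:cf}). Summing over the $2k+1$ possible values of
$\|\sigma d\|$, we deduce
\begin{equation}\label{e:inverse}
\sum_{\sigma\in W_k}\|\sigma d\|^{-1}\le(2k+1)q^{k+1}\|d\|^{-1}.
\end{equation}

By the Cauchy--Schwarz inequality, it suffices to show that
$\|\sigma\alpha e-\sigma'\alpha'e\|<1$ has at most $cq^{4m}$ solutions
$(\sigma,\alpha,\sigma',\alpha')$. For a solution, the slopes of the two
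vectors differ by less than $q^{-2m}$, so $\sigma=\sigma'$. At most
$q^{4m}$ solutions have $\alpha=\alpha'$. By (\ref{e:contract}), the
number of the others is at most $q^{m+1}\mathcal E$, where
\[\mathcal E=\sum_{\alpha\ne\alpha'}\|\alpha e-\alpha'e\|^{-1}.\]

Write $\alpha=\rho J_a\beta$ and $\alpha'=\rho J_{a'}\beta'$, with
$\rho\in W_k$ and $a\ne a'$. The vectors $J_a\beta e$ and $J_{a'}\beta'e$
have norm $q^{m-k}$, and their slopes differ by $|a-a'|/|aa'|$. Their
difference therefore has norm $\ge q^{m-k}|a-a'|/|aa'|$. For given
$k,a,a'$ there are at most $q^{4(m-k)}|aa'|^{-2}$ pairs $(\beta,\beta')$.
Summing over $\rho$ by (\ref{e:inverse}), we get
\[\mathcal E\le q^{3m+1}\sum_{k\ge0}\frac{2k+1}{q^{2k}}
\sum_{a\ne a'}\frac1{|aa'(a-a')|}.\]
Among $a$, $a'$ and $a-a'$, at least two have the largest degree. The
pairs for which this degree is $j$ thus contribute $O(jq^{-j})$ to the
last sum, which converges. Hence $\mathcal E\le cq^{3m}$.\CVD

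\subsection{Proof of Theorem~\ref{t:nes}.}

Put $s=1/t$, an entire function of $z$. Write $P(t,E,g,h)=t^Lf$, where
$f=\sum_{i=0}^Ls^if_i$ with $f_i\in S$. After doubling $N$, we may assume
that the $f_i$ have degree $\le N$ in the basic functions. The fibres of
$s$ are cosets of $A$ and $s'$ has no zero. So a non-zero polynomial of
degree $\le L$ in $s$ has at most $qL$ zeros in the unit disc.

Let $b_1$ and $m$ be the least integers with $q^{2b_1}\ge c_1(L+1)$ and
$q^{2m}\ge c_1N$, where $c_1$ is a large constant. Put
\[b=b_1+2m,\qquad k=2b,\qquad F=fh_b^N,\]
so that $L\le q^k\le c(L+1)N^2$. The role of $\log\|f\|_b$ is now played
by
\[\psi(y)=\log\sup_{x\in\U_y}\Bigl\|\sum_is(x)^if_i\Bigr\|_b.\]
The supremum may equally be taken over the closed disc of $C$ with the
same centre and radius as $y$. Thus $\psi$ does not increase from parent
to child. It is a maximum of finitely many functions $u_\varphi$, with
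$\varphi$ a polynomial of degree $\le L$ in $s$, so it is subharmonic. Let
$\psi_i$ be its mean on level $i$. Lemma~\ref{l:cells}~(ii), applied to a
$\varphi$ which attains the maximum at $y_0$, gives $\psi_0-\psi_k\le qL$.

\medskip

\noindent\emph{A lower bound on level $k$.} Put
$\Pi(x,v)=\sum_is(x)^if_i(\Xi(T^bv,\xi))$. Consider the $q^{k+3}$ cells of
radius $q^{-2b_1-1}$ in $x$ and $q^{-2m-1}$ in both entries of $v$. To
$\gamma=\sigma\alpha\beta$, with $\sigma,\alpha\in W_m$ and
$\beta\in W_{b_1}$, attach the point $(x(\gamma),T^{-b}\gamma v_0)$. By
(\ref{e:cf}), and by Lemma~\ref{l:spread} with $e=T^{-b_1}\beta v_0$,
these points meet a proportion $\ge\eta$ of the cells, where $\eta>0$
depends only on $q$.

For a cell, let $y'$ be the vertex given by its first factor. We apply
Lemma~\ref{l:cells}~(i) in all three variables, and (\ref{e:lower}),
Lemma~\ref{l:cells}~(ii) and Markov's inequality in the variables $v$. If
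$c_1$ is large enough, then $\log|\Pi|$ is constant and $\ge\psi(y')-cN$
on all the cells except a proportion $\le\eta/2$.

Suppose that the point attached to $\gamma$ lies in such a cell. The
column $v=\gamma v_0$ is $b$-primitive, and $z=\gamma^{-1}(\xi)$ satisfies
\[|z-x(\gamma)|=
\left|\frac{\xi}{\gamma_{11}(\gamma_{11}-\gamma_{21}\xi)}\right|=q^{-k}.\]
So $(z,T^{-b}v)$ lies in the same cell. By Lemma~\ref{l:points} we have
$f(z)=\Pi(z,T^{-b}v)$ and $z\in\U_y(C')$, where
$y=x(\gamma)+T^{-k}O_\infty\subset y'$. Hence $F\ne0$, and
\begin{equation}\label{e:good}
u_F(y)\ge\psi(y)-cN.
\end{equation}
By (\ref{e:cf}), each vertex arises from at most $q$ matrices $\gamma$.
Therefore (\ref{e:good}) holds for a proportion $\ge1/c$ of the vertices
of level $k$.

\medskip

\noindent\emph{An upper bound at the root.} Let $\nu$ be the order of
$P(t,E,g,h)$ at $z_0$ or at infinity. We claim that
\begin{equation}\label{e:root}
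u_F(y_0)\le\psi_0+c(L+N)-\nu/c.
\end{equation}
By (\ref{e:norms}), $\log\|f_i\|\le\psi_0+cL$ for all $i$. So
$\log|F|\le\psi_0+c(L+N)$ on any fixed affinoid. In the case of $z_0$, the
claim follows from Lemma~\ref{l:schwarz} as before.

In the case of infinity, fix a closed disc $|t|\le t_0$ on which the
expansions of $E,g,h$ converge. Fix $j$ such that these expansions are
valid on $T^j\U$ and $|t|\le t_0/q$ there. The usual Schwarz lemma in the
variable $t$ gives the bound (\ref{e:root}) at the vertex $T^jO_\infty$.
Applying Lemma~\ref{l:sub} $j$ times carries it down to $y_0$.

\medskip

\noindent\emph{End of the proof.} Let $H$ be the function on the levels
$0,\ldots,k+1$ which equals $\psi$ on the levels $0$ and $k+1$ and is
harmonic in between. By the maximum principle, $H\ge\psi$. The mean of
$H-\psi$ on level $k$ is
\[\kappa\psi_0+(1-\kappa)\psi_{k+1}-\psi_k
\le\kappa(\psi_0-\psi_k)\le\kappa qL\le c.\]
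So one of the vertices satisfying (\ref{e:good}) also satisfies
$H(y)\le\psi(y)+c$.

Apply (\ref{e:three}) to $u_F-H$. We have just shown that $M_k\ge-cN$.
Lemma~\ref{l:upper}, applied at each point $z$ to the polynomial
$\sum_is(z)^if_i$, gives $M_{k+1}\le cN$. Finally, (\ref{e:root}) gives
$M_0\le c(L+N)-\nu/c$. Therefore
\[\nu\le c(L+N)+cN/\kappa\le c\,(L+1)N^3.\]
\CVD

\end{document}
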